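\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}

\title[Universal constants in the geometric height inequality]
{Universal constants in the geometric height inequality on varieties with ample cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety with ample cotangent bundle over the function field $F$ of a curve in characteristic zero. For an ample line bundle $L$, let $\tau$ be the least number such that $\OO(\tau)\otimes L^{-1}$ is nef on $\PP(\Omega^1_{X/F})$. We show that, for every $A>\tau$, the inequality
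\[
h_L(P)\le A\cdot d(P)+O(1)
\]
holds for algebraic points of all degrees outside a closed set of dimension at most $A/(A-\tau)$. No exceptional set is needed if $A>2\tau$. None is needed for any $A>\tau$ if the positivity persists on the closed fibers of a normal crossing model, and there the constant $\tau$ is optimal in every dimension. These results extend to higher dimensions the $2+\epsilon$ inequality of Vojta and the $1+\epsilon$ inequality of McQuillan and Yamanoi.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero, $C$ is a smooth projective curve over $k$, and $F=k(C)$. Varieties are integral, but need not be geometrically integral. We write line bundles additively, allow rational multiples of them, and often omit pull-backs from the notation. The tautological line bundle of $\PP(E)=\operatorname{Proj}\operatorname{Sym}E$ is denoted by $\xi$.

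Let $X$ be a smooth projective variety of dimension $n\ge1$ over $F$, and $L$ a line bundle on $X$. Choose a model $(f:\XX\to C,\LL)$ of $(X,L)$. A point $P\in X(\bar F)$ determines a morphism $s_P:C_P\to\XX$, where $C_P$ is the smooth projective curve with function field $F(P)$. Its \emph{geometric height} and \emph{geometric logarithmic discriminant} are
\[
h_L(P)=\frac{\deg s_P^*\LL}{[F(P):F]},\qquad d(P)=\frac{2g(C_P)-2}{[F(P):F]}.
\]
We are concerned with the constant $A$ in the inequality
\begin{equation}
h_L(P)\le A\cdot d(P)+O(1). \tag{0.1}
\end{equation}
The term $O(1)$ is always independent of $P$, and in particular of its degree. The closest earlier results are listed below. In the first three lines $X$ is a curve of genus at least two and $K=K_X$.
\begin{center}
\begin{tabular}{ll}
Vojta \cite{Vo}, & $h_K\le(2+\epsilon)\,d+O(1)$,\\[2pt]
McQuillan (see \cite{Ga}), Yamanoi \cite{Ya}, & $h_K\le(1+\epsilon)\,d+O(1)$,\\[2pt]
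Liu, Zhang and Zhang \cite{LZZ}, & $h_K\le d+O(\sqrt{1+|d|})$,\\[2pt]
Moriwaki \cite{Mo}, & $h_L\le A\,d+O(1)$ outside $Y$.
\end{tabular}
\end{center}
In the last line $X$ is non-isotrivial, $\Omega^1_{X/F}$ is ample, $Y$ is some proper closed set, and $A$ is an unspecified constant. Moriwaki deduces Noguchi's theorem \cite{No} from this, and suggests that $Y$ may be unnecessary.

Gasbarri \cite{Ga} mentions further work of McQuillan on families of surfaces, which we have not seen. The recent preprints \cite{OA} and \cite{Pe}, as described in \cite{LZZ}, treat Vojta's conjecture for points of bounded degree. We do not use them. In dimension at least two, the coefficient one in that conjecture fails when the degree is unbounded \cite{ACG}.

When $\Omega^1_{X/F}$ and $L$ are ample, we put
\[
\tau=\tau(X,L)=\inf\{a\in\mathbb Q\mid a\xi-L\text{ is ample on }\PP(\Omega^1_{X/F})\}.
\]
This positive number depends only on $(X,L)$ over $\bar F$, and not on the Kodaira--Spencer class. It equals $1$ if $X$ is a curve and $L=K_X$. Our main result compares $A$ with $\tau$.

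\begin{thmA}
Assume that $\Omega^1_{X/F}$ and $L$ are ample. For every real number $A>\tau$ there is a closed set $Y\subset X$ such that \textup{(0.1)} holds for all $P\in X(\bar F)\setminus Y(\bar F)$, and every irreducible component $Z$ of $Y$ satisfies
\[
2\le\dim Z\le\frac{A}{A-\tau}.
\]
In particular, for every $\epsilon>0$:
\begin{enumerate}
\item $h_L(P)\le(2\tau+\epsilon)\,d(P)+O(1)$ for all $P\in X(\bar F)$.
\item If $n\ge2$, then $h_L(P)\le\bigl(\frac n{n-1}\tau+\epsilon\bigr)d(P)+O(1)$ outside a proper closed set.
\item $h_L(P)\le(1+\epsilon)\tau\,d(P)+O(1)$ outside a closed set of dimension at most $1+1/\epsilon$.
\end{enumerate}
\end{thmA}

Thus the exceptional set and the non-isotriviality can both be dropped from Moriwaki's theorem, and Vojta's factor $2+\epsilon$ works in all dimensions.

The statement one would like is that $Y$ is empty for every $A>\tau$. We prove it under a condition on the closed fibers. Call a model a \emph{normal crossing model} if $\XX$ is smooth and projective over $k$, $f$ is smooth outside a finite set $S\subset C$, and $B=f^{-1}(S)_{\mathrm{red}}$ has simple normal crossings. Such models always exist, and
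\[
\Omega_f=\Omega^1_{\XX/k}(\log B)\big/f^*\Omega^1_{C/k}(\log S)
\]
is a vector bundle extending $\Omega^1_{X/F}$. For a rational number $A>0$, let $C_A$ be the Zariski open set of those points of $C$ over which $A\xi-\LL$ is ample on the fiber of $\PP(\Omega_f)\to C$.

\begin{thmB}
Let $(f:\XX\to C,\LL)$ be a normal crossing model of an arbitrary pair $(X,L)$, and $A>0$ a rational number.
\begin{enumerate}
\item If $C_A=C$, then \textup{(0.1)} holds for all $P\in X(\bar F)$.
\item Let $k=\CC$, and give $\LL$ a smooth metric whose Chern form $c_1(\LL)$ is assumed semipositive. For every compact set $J\subset C_A$ and all $P\in X(\bar F)$,
\[
\frac1{[F(P):F]}\int_{(f\circ s_P)^{-1}(J)}s_P^*c_1(\LL)\le A\cdot d(P)+O(1).
\]
\end{enumerate}
\end{thmB}

Part (1) contains the $1+\epsilon$ inequality for curves (see \S4.1). The left side of (2) is a partial height, as introduced by Xie and Yuan \cite{XY}. In the situation of Theorem A, the set $C\setminus C_A$ is finite for every rational $A>\tau$. So the constant $\tau+\epsilon$ is always valid for the part of the height that stays away from finitely many fibers. Without an exceptional set, the constant $\tau$ cannot be lowered in general.

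\begin{thmC}
For every $n\ge1$ there is an $n$-dimensional pair $(X,L)$ as in Theorem~A, with $\tau=1$, such that \textup{(0.1)} fails on $X(\bar F)$ for every $A<1$. One can choose it to have a model with $C_A=C$ for all rational $A>1$. One can also choose it to be non-isotrivial.
\end{thmC}

We have not been able to decide whether $Y$ can be taken empty for $\tau<A\le2\tau$ when the closed fibers are arbitrary. By Theorem B(2), in a counterexample over $\CC$ a fixed proportion of the height would have to accumulate over a finite subset of $C$.

As in \cite{No}, \cite{Vo} and \cite{Mo}, we follow Grauert in lifting points to the projectivized cotangent bundle. The subvarieties that miss its divisor at infinity were studied by Noguchi and by Martin-Deschamps \cite{MD}. Iterating the lift is the jet method of Buium \cite{Bu}, which Gillet and R\"ossler \cite{GR} applied to ample cotangent bundles. The constants in Theorem A come from a bigness criterion, whose proof adapts that of Siu's inequality \cite[Theorem 2.2.15]{Lz}. Theorem B rests on McQuillan's idea that a curve of large height is almost vertical. As in \cite{LZZ}, the error is measured by a metric of Poincar\'e type on the base.

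In \S1 we relate heights to derivations. The bigness criterion is proved in \S2, and a curvature estimate in \S3. The theorems are proved in \S4.

\section{Heights and derivations}

Heights are defined in the same way on any projective $F$-scheme. Up to bounded functions they are independent of the model, additive and functorial, and $h_M$ is bounded below outside the base locus of $M$ (see \cite[Chapter 4]{La}). By Hurwitz's formula, $d(P)\ge2g(C)-2$. Hence (0.1) remains true when $A$ is increased.

Fix $t\in F\setminus k$. The derivation $\partial=d/dt$ extends uniquely to $\bar F$, with field of constants $k$. Let $V$ be a projective $F$-scheme. The sheaf $\Omega^1_{V/k}$ is coherent, and a point $P\in V(\bar F)$ gives a surjection
\[
P^*\Omega^1_{V/k}\to\bar F\,dt,\qquad da\mapsto\partial(a(P))\,dt.
\]
It defines a point $P'$ of $\PP(\Omega^1_{V/k})$ above $P$. We have $F(P')=F(P)$, and the section $dt$ of $\xi$ does not vanish at $P'$. The following is the usual tautological inequality.

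\begin{proposition}
We have $h_\xi(P')\le d(P)+O(1)$ for all $P\in V(\bar F)$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be a projective model of $V$, and compute $h_\xi$ on $\PP(\Omega^1_{\mathcal V/k})$. The pull-back of $\xi$ to $C_P$ is the image of $s_P^*\Omega^1_{\mathcal V/k}\to\Omega^1_{C_P/k}$. Its degree is at most $2g(C_P)-2$.
\end{proof}

Suppose that $\partial$ extends to a derivation $\delta$ of $\OO_V$. We call $P\in V(\bar F)$ \emph{horizontal} if $(\delta a)(P)=\partial(a(P))$ for every function $a$ regular at $P$.

\begin{proposition}
Assume that $\Omega^1_{X/F}$ is ample. Let $V$ be a variety, $g:V\to X$ a finite morphism, and $\delta$ a derivation of $\OO_V$ extending $\partial$. Then $h_L\circ g$ is bounded on the horizontal points of some non-empty open set $U\subset V$.
\end{proposition}

\begin{proof}
We may assume that $e=\dim V\ge1$ and that $L$ is very ample. Exterior powers of ample bundles are ample in characteristic zero. So $S^m(\bigwedge^e\Omega^1_{X/F})\otimes L^{-1}$ is globally generated for some $m\geq1$. Put $\mathcal G=S^m(\bigwedge^e\Omega^1_{V/F})$. Since $g^*\Omega^1_{X/F}\to\Omega^1_{V/F}$ is generically surjective, $\mathcal G\otimes L^{-1}$ has a section $\sigma$ which is non-zero at the generic point. Let $U$ be the set of smooth points at which $\sigma\ne0$.

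The Lie derivative $a\,db\mapsto\delta a\,db+a\,d(\delta b)$ acts on $\Omega^1_{V/F}$, because $\delta F\subset F$. It acts on $\mathcal G$ by Leibniz's rule. Hence $W=H^0(V,\mathcal G)\otimes_F\bar F$ is a finite-dimensional differential module over $(\bar F,\partial)$. If $P\in U(\bar F)$ is horizontal, then $\delta\otimes1+1\otimes\partial$ is well defined on the line $P^*\mathcal G$. The evaluation $W\to P^*\mathcal G$ is then a surjection of differential modules, so it defines a differential submodule of rank one of the dual $W^\vee$.

By the Jordan--H\"older theorem, the submodules of rank one of $W^\vee$ fall into finitely many isomorphism classes $\Lambda$. For each of them, the homomorphisms of differential modules $\Lambda\to W^\vee$ form a finite-dimensional $k$-vector space. Thus one finite-dimensional $k$-subspace of $W^\vee$ contains a generator of every submodule of rank one.

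Apply these generators to $\sigma x_0,\dots,\sigma x_N$, where the $x_i$ form a basis of $H^0(X,L)$. We find that the points $g(P)\in\PP^N$ have homogeneous coordinates in a fixed finite-dimensional $k$-subspace of $\bar F$. Their heights are therefore bounded.
\end{proof}

\section{Divisors with ample normal bundles}

For a coherent sheaf on a projective $F$-scheme, put $\chi_1=h^0-h^1$. For an exact sequence $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$, the cohomology sequence gives
\begin{equation}
\chi_1(\mathcal F'')\le\chi_1(\mathcal F)-\chi_1(\mathcal F')\le h^0(\mathcal F''). \tag{2.0.1}
\end{equation}
We use two standard facts \cite[Theorems 1.4.35 and 1.4.40]{Lz}. Let $\mathcal F$ be a coherent sheaf on a projective scheme of dimension $m$. First, if $N$ is ample, there is $a_0$ such that $H^i(\mathcal F(aN+M))=0$ for all $i>0$, all $a\ge a_0$ and all nef line bundles $M$ (Fujita's vanishing theorem). Second, if $M$ is nef, then $h^i(\mathcal F(lM))=O(l^{m-i})$ as $l\to\infty$.

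\begin{proposition}
Let $V$ be a normal projective variety over $F$ of dimension $m\ge2$. Let $D\ne0$ be an effective Cartier divisor and $L$ a globally generated line bundle on $V$. If $(D-L)|_D$ is ample, then $mD-(m-1)L$ is big.
\end{proposition}

\begin{proof}
Put $r=m-1$ and $N=(D-L)|_D$. Since $F$ is infinite, $L|_D$ has a section which vanishes at no associated point of $D$. Let $H\subset D$ be its zero scheme, which may be empty. For the same reason $L|_H$ has a section which is not a zero divisor. Hence $h^0(H,aN+jL)$ is a non-decreasing function of $j\in\mathbb Z$.

Choose $a_0\ge1$ such that $H^1(D,aN)=0$ and $H^1(H,aN+jL)=0$ for $a\ge a_0$ and $j\ge0$. We claim that
\begin{equation}
\chi_1(D,aN+bL)\ge h^0(D,aN)+b\,h^0(H,aN)\qquad(a\ge a_0,\ b\in\mathbb Z). \tag{2.1.1}
\end{equation}
There is equality for $b=0$. Apply (2.0.1) to
\[
0\to\OO_D(aN+(j-1)L)\to\OO_D(aN+jL)\to\OO_H(aN+jL)\to0.
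\]
The increment of $\chi_1$ from $j-1$ to $j$ is at least $h^0(H,aN)$ if $j\ge1$, and at most $h^0(H,aN)$ if $j\le0$. This proves (2.1.1) for both signs of $b$.

Now let $q$ be a large integer. The restriction of $aD-rqL$ to $D$ is $aN+(a-rq)L$. So (2.0.1) gives
\begin{equation}
h^0(V,mqD-rqL)\ge-h^1(V,-rqL)+\sum_{a=1}^{mq}\chi_1\bigl(D,aN+(a-rq)L\bigr). \tag{2.1.2}
\end{equation}
Let $\widetilde V\to V$ be a resolution. As $V$ is normal, $H^1(V,-rqL)$ injects into $H^1(\widetilde V,-rqL)$. The latter is dual to $H^{m-1}(\widetilde V,K_{\widetilde V}+rqL)$, whose dimension is $O(q)$. The terms of (2.1.2) with $a<a_0$ are $O(q^r)$, since $\dim D=r$.

For large $a$, the function $h^0(D,aN)$ is a polynomial $\alpha a^r+\cdots$ with $\alpha>0$, and $h^0(H,aN)$ is a polynomial $\alpha'a^{r-1}+\cdots$. Moreover,
\[
\sum_{a=1}^{mq}(a-rq)\,a^{r-1}=\frac{(mq)^m}{m}-rq\,\frac{(mq)^r}{r}+O(q^r)=O(q^r).
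\]
Substituting (2.1.1) in (2.1.2), we obtain
\[
h^0\bigl(V,q(mD-rL)\bigr)\ge\alpha\,m^r q^m-O(q^{m-1}).\qedhere
\]
\end{proof}

\begin{remark}
The ratio $m/(m-1)$ is optimal. Let $V=\PP^1\times\PP^{m-1}$, with hyperplane classes $H_1,H_2$, and let $D_0\sim(m-1)H_1+H_2$ be the universal divisor of degree $m-1$ on $\PP^1$. Then $D_0\cong\PP^1\times\PP^{m-2}$, and $H_1,H_2$ restrict to $\OO(1,0),\OO(1,1)$. So $D=qD_0$ and $L=(qm-1)H_1$ satisfy the hypotheses. But $cD-L$ is big only if $c>(m-1/q)/(m-1)$.
\end{remark}

\section{A curvature estimate}

In this section $k=\CC$, and $(f:\XX\to C,\LL)$ is a normal crossing model. The symbols $\partial,\bar\partial$ have their analytic meaning, and $dd^c=\frac i{2\pi}\partial\bar\partial$. We write $\lesssim$ for an inequality up to a constant factor depending only on the fixed data. For a real $(1,1)$-form $\Xi$ and a $(1,0)$-vector $v$, put $\Xi[v]=-i\,\Xi(v,\bar v)$.

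Let $T=T_\XX(-\log B)$, and let $T_f\subset T$ be the dual of $\Omega_f$. Fix a smooth hermitian norm $|\cdot|$ on $T$ and a K\"ahler form $\omega$ on $\XX$. Put $C^\circ=C\setminus S$ and $\XX^\circ=\XX\setminus B$. Fix a positive $(1,1)$-form $\beta$ on $C^\circ$ which, in a local coordinate $t$ at each point of $S$, is
\[
\beta=\frac{i\,dt\wedge d\bar t}{|t|^2\ell^2},\qquad\ell=-\log|t|^2.
\]
It has finite area and bounded curvature, and every smooth $(1,1)$-form on $C$ is $O(\beta)$. For a tangent vector $v$ of $\XX^\circ$, put $|v|_\omega^2=\omega[v]$ and $|v|_\beta^2=\beta[df(v)]$. Note that $|v|_\omega\lesssim|v|$.

We first construct a smooth splitting of the tangent sequence. Lifting the Euler field of the base to a weighted sum of the Euler fields of the components is a device from the study of monodromy (compare \cite{Cl}).

\begin{lemma}
There is a smooth $\CC$-linear projection $p:T\to T_f$ over $\XX^\circ$ such that, with $\|v\|=|pv|+|v|_\beta$,
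\[
|pv|\lesssim|v|,\qquad|v|_\omega\lesssim\|v\|,\qquad|(\bar\partial_{\bar v}p)(v)|\lesssim|v|_\beta\,\|v\|.
\]
\end{lemma}

\begin{proof}
Over a compact subset of $C^\circ$ every smooth projection has these properties, because $\|\cdot\|$ is a norm and $\bar\partial p$ vanishes on $T_f$. Projections can be glued by a partition of unity on $C$. So it suffices to work near one fiber $f^*(0)=\sum m_iB_i$, with $0\in S$.

Let $\rho_i$ be the norm of the canonical section of $\OO(B_i)$ for a smooth metric, and put $r_i=-m_i\log\rho_i^2$. Adjusting one of the metrics, we may assume that $\sum r_i=\ell$. The functions $w_i=r_i/\ell$ are bounded, and
\[
\sum w_i=1,\qquad\rho_i|w_i|\lesssim1/\ell.
\]

Cover the fiber by finitely many charts in which $t=\prod x_j^{m_j}$, where $x_j=0$ defines $B_j$. On a chart that meets $B_i$, consider the section $m_i^{-1}x_i\,\partial/\partial x_i$ of $T$. On the other charts take any holomorphic lift of $t\,\partial/\partial t$ to $T$. These sections have the same restriction to $T|_{B_i}$. Glue them by a partition of unity to a smooth section $\zeta_i$ of $T$. Then
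\[
\tfrac{dt}t(\zeta_i)=1,\quad|\zeta_i|_\omega\lesssim\rho_i,\quad|\bar\partial_{\bar v}\zeta_i|\lesssim\rho_i|v|_\omega,\quad|\zeta_i(r_j)+\delta_{ij}|\lesssim\rho_i.
\]
The third estimate holds because the local sections are holomorphic and their differences are $O(\rho_i)$. The second and the fourth hold because the image of $\zeta_i$ in $T_\XX$ and the function $\zeta_i(r_j)+\delta_{ij}$ are smooth and vanish on $B_i$.

Put $\zeta=\sum w_i\zeta_i$. It is bounded in $T$, and
\[
\tfrac{dt}t(\zeta)=1,\qquad|\zeta|_\omega\lesssim1/\ell,\qquad\zeta(r_j)=-w_j+O(1/\ell).
\]
Define $pv=v-a\zeta$, where $a=\frac{dt}t(v)$. As $|a|=\ell|v|_\beta$, the first two assertions follow.

For the third, note that $v(\ell)=-a$ and that $\partial r_j$ is a bounded section of $T^\vee$. Therefore
\[
\ell\cdot v(w_j)=(pv)(r_j)+a\,\zeta(r_j)+a\,w_j=O(\|v\|).
\]
Since $w_j$ is real, the same bound holds for $\ell\cdot\bar v(w_j)$. Hence
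\[
|\bar\partial_{\bar v}\zeta|\lesssim\sum_j\bigl(|\bar v(w_j)|+|w_j|\rho_j|v|_\omega\bigr)\lesssim\|v\|/\ell.
\]
We conclude by the identity $(\bar\partial_{\bar v}p)(v)=-a\,\bar\partial_{\bar v}\zeta$.
\end{proof}

\begin{proposition}
Give $\LL$ a smooth metric, and let $A>0$ be rational. Let $\psi:C\to[0,1]$ be a smooth function with support in $C_A$ which is constant near each point of $S$. Then there is a constant $c$ such that, for all $P\in X(\bar F)$,
\[
\int_{C_P}\psi^4\,s_P^*c_1(\LL)\le A\,(2g(C_P)-2)+c\,[F(P):F].
\]
\end{proposition}

\begin{proof}
Put $\lambda=c_1(\LL)/A$. We work over a relatively compact open neighborhood $U$ of the support of $\psi$ in $C_A$. The letter $c$ denotes constants independent of $P$.

\emph{Step 1. A potential.} The class $\xi-\LL/A$ is relatively ample over $C_A$. It becomes ample there after we add a sufficiently ample class from $C$. So $\xi$ has a smooth metric whose Chern form $\Theta$ satisfies
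\[
\Theta\ge\lambda+\eta\omega-c\beta
\]
over $U\cap C^\circ$, for some $\eta>0$. The dual metric gives a smooth function $\varphi$ on the complement of the zero section of $T_f$ over $C_A$, with $\varphi(a\sigma)=\varphi(\sigma)+\log|a|^2$ and $dd^c\varphi=\Theta$.

Let $\mathcal N$ be the total space of $T_f\otimes f^*\Omega^1_C$ over $f^{-1}(U\cap C^\circ)$, normed by $|\cdot|$ and $\beta$. Outside the zero section put
\[
y(\sigma\otimes\alpha)=\varphi(\sigma)+\log|\alpha|_\beta^2.
\]
Then $y(w)=\log|w|^2+O(1)$. Since $\beta$ has bounded curvature, $dd^cy\ge\lambda+\eta\omega-c\beta$.

Choose a smooth convex function $\theta$ with $\theta(x)=0$ for $x\le-1$ and $\theta(x)=x$ for $x\ge1$. The function $G=\theta(y)$ is smooth on all of $\mathcal N$, and
\begin{equation}
dd^cG\ge\theta'(y)\,(\lambda+\eta\omega)-c\beta. \tag{3.2.1}
\end{equation}
By homogeneity of $\varphi$ and compactness, the first and second derivatives of $G$ along the fibers of $\mathcal N$ at $w$ are $O((1+|w|)^{-1})$ and $O((1+|w|)^{-2})$.

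\emph{Step 2. An almost holomorphic lift.} Write $s=s_P$. Let $R$ be the ramification divisor of $C_P\to C$, and $\Delta\subset C_P$ the inverse image of $U\cap C^\circ$. In a local coordinate $z$ on $\Delta$, put $v=ds(\partial/\partial z)$ and $b=|v|_\beta$. The pull-back of $\beta$ is $b^2\,i\,dz\wedge d\bar z$. The formula
\[
\Phi=pv/df(v)
\]
defines a smooth lift $\Phi:\Delta\setminus R\to\mathcal N$ of $s$, independent of the coordinate.

Let $\Phi_z$ and $\Phi_{\bar z}$ be the $(1,0)$-parts of the images of $\partial/\partial z$ and $\partial/\partial\bar z$. The vector $\Phi_z$ projects to $v$. Since $s$ is holomorphic, $\Phi_{\bar z}$ is tangent to the fiber of $\mathcal N$, and equals $(\bar\partial_{\bar v}p)(v)/df(v)$. By Lemma 3.1,
\[
|\Phi_{\bar z}|\lesssim\|v\|=b\,(1+|\Phi|).
\]
So, putting $q=\partial G(\Phi_{\bar z})$, we have
\begin{equation}
|q|\lesssim b,\qquad\bigl|dd^cG[\Phi_{\bar z}]\bigr|\lesssim b^2. \tag{3.2.2}
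\end{equation}
As $dd^cG$ is of type $(1,1)$, its pull-back has no mixed terms:
\[
\Phi^*dd^cG=\bigl(dd^cG[\Phi_z]-dd^cG[\Phi_{\bar z}]\bigr)\,i\,dz\wedge d\bar z.
\]
At points where $\theta'(y\circ\Phi)<1$, the norm $|\Phi|$ is bounded, and so $|v|_\omega\lesssim b$ by Lemma 3.1. Thus (3.2.1) and (3.2.2) give, on all of $\Delta\setminus R$,
\begin{equation}
\Phi^*dd^cG\ge s^*(\lambda+\eta\omega)-c\beta. \tag{3.2.3}
\end{equation}

Put $u=G\circ\Phi$. The chain rule gives $\Phi^*\partial G-\partial u=q\,d\bar z-\bar q\,dz$. Hence
\[
\Phi^*dd^cG=dd^cu+d\kappa,\qquad\kappa=\tfrac1\pi\operatorname{Im}(q\,d\bar z),
\]
and the $1$-form $\kappa$ satisfies $|\kappa|_\beta\le c$.

Let $z=0$ be a point of $\Delta$ of multiplicity $r$ in $R$. Write $v=z^jv_0$ with $v_0(0)\ne0$, so that $0\le j\le r$ and $\Phi=pv_0/df(v_0)$. If $j=r$, then $\Phi$ is smooth at $0$. If $j<r$, then $v_0(0)\in T_f$, so $pv_0(0)\ne0$. By homogeneity of $\varphi$, both $q$ and $u+(r-j)\log|z|^2$ are then smooth at $0$. Therefore (3.2.3) gives an inequality of currents on $\Delta$:
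\begin{equation}
s^*(\lambda+\eta\omega)\le[R]+dd^cu+d\kappa+c\beta. \tag{3.2.4}
\end{equation}

\emph{Step 3. Integration.} Take a smooth function $\gamma:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $j$ let $\gamma_j=\gamma(\log\ell-j)$ near $S$, and $\gamma_j=1$ elsewhere. The forms $d\gamma_j$ and $dd^c\gamma_j$ are bounded with respect to $\beta$, uniformly in $j$.

Near a point $z=0$ of $C_P$ above $S\cap U$, we have $|pv|\lesssim|v|=O(1/|z|)$, while $b$ is comparable to $1/(|z|\ell)$. So $u=O(\log\ell)$, with a constant that may depend on $P$, and $u\beta$ is integrable. Test (3.2.4) against $\psi^4\gamma_j$ and let $j\to\infty$. By dominated convergence and the bound for $\kappa$,
\[
\int\psi^4s^*(\lambda+\eta\omega)\le\deg R+\int u\,dd^c(\psi^4)+c\int_{C_P}\beta.
\]

The form $dd^c(\psi^4)$ is $O(\psi^2\beta)$ and has compact support in $C^\circ$. Over this support, $0\le u\lesssim1+|\Phi|\lesssim1+|v|_\omega/b$. Since $c\psi^2b|v|_\omega\le\eta\psi^4|v|_\omega^2+c^2b^2/\eta$, we get
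\[
u\,dd^c(\psi^4)\le\eta\,\psi^4s^*\omega+c\beta.
\]
Thus $\int\psi^4s^*\lambda\le\deg R+c\,[F(P):F]\int_{C^\circ}\beta$. Hurwitz's formula completes the proof.
\end{proof}

\section{Proofs of Theorems A, B and C}

\subsection{Proof of Theorem A}
For a real number $c$ put
\[
\Sigma_c=\{P\in X(\bar F)\mid h_L(P)>A\,d(P)+c\}.
\]
The Zariski closures of these sets in $X$ decrease as $c$ grows. So they are all equal to one closed set $Y$ for large $c$, and (0.1) holds outside $Y$. Let $Z$ be an irreducible component of $Y$, and $e=\dim Z$. Then
\begin{equation}
\Sigma_c\cap U(\bar F)\ne\emptyset\quad\text{for every $c$ and every non-empty open $U\subset Z$.} \tag{4.1.1}
\end{equation}
In particular $e\ne0$.

Suppose that $e=1$. Let $\widetilde Z$ be the normalization of $Z$, and $K$ its canonical bundle. The image of $\Omega^1_{X/F}|_{\widetilde Z}\to K$ is a quotient line bundle, so $0<\deg L|_{\widetilde Z}\le\tau\deg K$. Take a normal crossing model $f:\mathcal Z\to C$ of $\widetilde Z$ and an ample line bundle $\mathcal H$ on it. We apply Theorem B(1), whose proof does not use Theorem A, to $q\Omega_f-\mathcal H$ with the constant $q$. This gives the inequality of McQuillan and Yamanoi:
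\[
h_{K-\mathcal H/q}\le d+O(1).
\]
Fix a rational $A'$ with $\tau<A'<A$. For large $q$, the class $A'(K-\mathcal H/q)-L$ has positive degree on $\widetilde Z$. Hence $h_L\le A'd+O(1)$ on the smooth locus of $Z$, contrary to (4.1.1).

Thus $e\ge2$. It remains to derive a contradiction from $A>\frac e{e-1}\tau$.

By (4.1.1), there is an ultrafilter on $Z(\bar F)$ containing all the sets $\Sigma_c\cap U(\bar F)$. The words ``almost all $P$'' refer to it. Suppose that points $Q_P$ of a projective $F$-scheme are given for almost all $P$. Then there is a smallest closed set containing almost all $Q_P$. It is irreducible, and each of its non-empty open subsets contains almost all $Q_P$. We give it the reduced structure and call it the \emph{locus} of the $Q_P$.

Put $V_0=Z$ and $P_0=P$. Inductively, let $P_{j+1}=P_j'$, and let $V_{j+1}\subset\PP(\Omega^1_{V_j/k})$ be the locus of the $P_{j+1}$. The projection $V_{j+1}\to V_j$ is surjective. The section $dt$ of $\xi$ is not zero on $V_{j+1}$, so its zero scheme $D_{j+1}$ is an effective Cartier divisor.

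For $a\in F(V_j)$ put $\delta a=da/dt\in F(V_{j+1})$. For almost all $P$,
\[
(\delta a)(P_{j+1})=\partial(a(P_j)).
\]
This formula shows that $\delta$ is a well-defined derivation of $\bigcup_jF(V_j)$, extending $\partial$. If $D_{j+1}$ is empty, then $V_{j+1}\to V_j$ is projective and affine, hence finite. In that case $\OO_{V_{j+1}}$ is generated over $\OO_{V_j}$ by $\delta\OO_{V_j}$.

\emph{Case 1. All $D_j$ are empty.} Then $F(V_1)$ is algebraic over $F(V_0)$ and contains $\delta F(V_0)$. It is therefore stable under $\delta$. So all the morphisms $V_j\to V_1$ with $j\ge1$ are finite and birational. By finiteness of normalization, $V_{j+1}\to V_j$ is an isomorphism for some $j$. Then $\delta$ is a derivation of $\OO_{V_j}$, and almost all $P_j$ are horizontal. By Proposition 1.2, $h_L(P)$ is at most a fixed constant for almost all $P$. Since $d$ is bounded below, this contradicts $P\in\Sigma_c$ for large $c$.

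\emph{Case 2. Some $D_j$ is not empty.} Let $j\ge0$ be minimal such that $D=D_{j+1}\ne\emptyset$, and put $V=V_{j+1}$. The morphism $V_j\to X$ is finite. Over an affine open set $\operatorname{Spec}R\subset X$, the coordinate ring of $V_j$ is generated by the $\delta^ia$ with $a\in R$ and $i\le j$. Hence the sections $d(\delta^ia)$ generate $\xi$ on this part of $V$. For $i<j$ we have
\[
d(\delta^ia)=\delta^{i+1}a\cdot dt,
\]
where $\delta^{i+1}a$ is regular. These sections therefore vanish on $D$. By Leibniz's rule,
\[
a\longmapsto d(\delta^ja)|_D
\]
is thus an $F$-derivation of $\OO_X$ into $\xi|_D$, and its values generate $\xi|_D$. It defines an $X$-morphism
\[
\phi:D\to\PP(\Omega^1_{X/F})\quad\text{with}\quad\phi^*\xi=\xi|_D=\OO_D(D).
\]
The bundle $\xi|_D$ is ample relative to $X$ and trivial on the fibers of $\phi$. So $\phi$ is finite.

Choose positive integers $a,b$ such that $bL$ is globally generated and
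\[
\tau<\frac ab\le\frac{e-1}{e}A.
\]
Then $(aD-bL)|_D=\phi^*(a\xi-bL)$ is ample. Let $m=\dim V\ge e$. Apply Proposition 2.1 to the pull-backs of $aD$ and $bL$ to the normalization of $V$. It shows that $maD-(m-1)bL$ is big. So its height is bounded below on a non-empty open subset of $V$. With Proposition 1.1, we obtain for almost all $P$
\[
h_L(P)\le\frac m{m-1}\,\frac ab\,h_\xi(P_{j+1})+O(1)\le\frac m{m-1}\,\frac ab\,d(P)+O(1)\le A\,d(P)+O(1).
\]
This again contradicts $P\in\Sigma_c$ for large $c$.

Hence $A\le\frac e{e-1}\tau$, that is, $e\le A/(A-\tau)$. Assertions (1), (2) and (3) are special cases. \qed

\subsection{Proof of Theorem B}
For (2), apply Proposition 3.2 with $\psi=1$ near $J$ and $\psi=0$ near $S\setminus J$. For (1) over $\CC$, apply it with $\psi=1$.

For general $k$, the model is defined over a countable algebraically closed subfield $k_0$. Fix an embedding $k_0\subset\CC$. Relative ampleness is unaffected by these changes of field. Each morphism $s_P$ is defined over a countable algebraically closed extension of $k_0$, and this extension embeds in $\CC$ over $k_0$. Degrees and genera are preserved. So the inequality over $\CC$ gives (1) over $k$, with the same constant. \qed

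\subsection{Proof of Theorem C}
Let $E$ be an elliptic curve over $k$, and $\Gamma\to E_F$ a ramified double cover. Put $K=K_\Gamma$. Choose a finite extension $F'/F$ and a point $Q\in E(F')\setminus E(k)$, and let $P_j\in\Gamma(\bar F)$ lie above $jQ$.

Let $\mathcal R\subset E\times C$ be the branch divisor of the cover. Its pull-back to $\Gamma$ has class $2K$. The extension $F'(P_j)/F'$ has degree at most two, and ramifies only where $jQ$ meets $\mathcal R$. By Hurwitz's formula,
\[
d(P_j)\le\tfrac12h_{\mathcal R}(jQ)+O(1)=h_K(P_j)+O(1),\qquad h_K(P_j)\to\infty.
\]
So it suffices to find $X\supset\Gamma$ and an ample $L$ such that $L|_\Gamma=K$ and $\Omega^1_{X/F}\otimes L^{-1}$ is nef. Indeed, $\Omega^1_{X/F}$ is then ample and $\tau\le1$, while the quotient $\Omega^1_{X/F}|_\Gamma\to K$ gives $\tau\ge1$. For $n=1$ take $X=\Gamma$.

Let $n\ge2$, and put $M=\PP(\OO_\Gamma\oplus(3K)^{\oplus(n-1)})$. Identify $\Gamma$ with the section given by the quotient $\OO_\Gamma$. Its conormal bundle is $(3K)^{\oplus(n-1)}$. The tautological bundle $\xi_M$ defines a morphism $M\to\PP^N$ onto a cone. This morphism contracts $\Gamma$ to the vertex $(1:0:\dots:0)$ and is an immersion elsewhere. The bundle $\xi_M-3K$ has no base point outside $\Gamma$.

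Next we construct a smooth projective $k$-variety $X_1$ and a finite surjection $\nu:X_1\to\PP^N$ such that $\Omega^1_{X_1}\otimes\nu^*\OO(-2)$ is nef. Take a smooth projective variety $X_3$ with ample cotangent bundle and an abelian variety $I$, both of dimension $2N$. (Varieties with ample cotangent bundle exist in all dimensions \cite[\S6.3.B]{Lz}.) Let $X_2\subset X_3\times I$ be the intersection of $3N$ general very ample divisors. The directions tangent to the fibers of either projection form a family of dimension $6N-1$, and containing one of them imposes $6N$ conditions. So both projections of $X_2$ are unramified. Thus $\Omega^1_{X_2}$ is ample and $X_2\to I$ is finite.

Let $H$ be a symmetric very ample bundle on $I$. Let $X_1\to I$ be a component of the pull-back of $X_2\to I$ by multiplication by $q$. Then $X_1\to X_2$ is \'etale, and $H|_{X_2}$ pulls back to $q^2H|_{X_1}$. So $\Omega^1_{X_1}\otimes H^{-2}$ is nef for large $q$. Define $\nu$ by $N+1$ general sections of $H$.

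Compose $\nu$ with a general element of $\operatorname{PGL}_{N+1}(k)$. Then $\nu$ is \'etale over the vertex. By Kleiman's transversality theorem \cite{Kl}, $M\times_{\PP^N}X_1$ is smooth of dimension $n$. Let $X$ be one of its components. It is finite and surjective over $M$. The inverse image $\Gamma'$ of $\Gamma$ is a disjoint union of copies of $\Gamma$, along which $X\to M$ is \'etale. The bundle $L=\xi_M+K$ is ample on $X$ and restricts to $K$ on each copy.

We check nefness on curves. On a copy of $\Gamma$, the bundle $\Omega^1_{X/F}\otimes L^{-1}$ is an extension of $\OO_\Gamma$ by $(2K)^{\oplus(n-1)}$, so it is nef. Along a curve not contained in $\Gamma'$, the map $\Omega^1_{X_1}\to\Omega^1_{X/F}$ is generically surjective, and $\deg\xi_M\ge3\deg K\ge0$. Every quotient line bundle of $\Omega^1_{X/F}$ on a finite cover of such a curve therefore has degree at least $2\deg\xi_M\ge\deg L$. This proves nefness.

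If the cover $\Gamma\to E$ is defined over $k$, so is $(X,L)$, and the product model has $C_A=C$ for all rational $A>1$. If instead we choose $\Gamma$ non-isotrivial, then so is $X$. Indeed, under the projection $X\to\Gamma$ the Kodaira--Spencer class of $X$ maps to the pull-back of that of $\Gamma$, and $H^1(\Gamma,T_\Gamma)\to H^1(X,T_\Gamma)$ is injective by \cite[Lemma 1.4]{Mo}. \qed

\begin{thebibliography}{ACG}

\bibitem[ACG]{ACG} P. Autissier, A. Chambert-Loir and C. Gasbarri, \emph{On the canonical degrees of curves in varieties of general type}, Geom. Funct. Anal. \textbf{22} (2012); arXiv:1003.3804.

\bibitem[Bu]{Bu} A. Buium, \emph{Intersections in jet spaces and a conjecture of S. Lang}, Ann. of Math. \textbf{136} (1992), 557--567.

\bibitem[Cl]{Cl} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. \textbf{44} (1977), 215--290.

\bibitem[Ga]{Ga} C. Gasbarri, \emph{The strong abc conjecture over function fields (after McQuillan and Yamanoi)}, S\'eminaire Bourbaki, Exp. 989, Ast\'erisque \textbf{326} (2009), 219--256.

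\bibitem[GR]{GR} H. Gillet and D. R\"ossler, \emph{Rational points of varieties with ample cotangent bundle over function fields}, Math. Ann. \textbf{371} (2018); arXiv:1312.6008.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem[Lz]{Lz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[LZZ]{LZZ} K. Liu, L. Zhang and S. Zhang, \emph{A curvature proof of Vojta's geometric height inequality}, arXiv:2612.33126.

\bibitem[MD]{MD} M. Martin-Deschamps, \emph{Propri\'et\'es de descente des vari\'et\'es \`a fibr\'e cotangent ample}, Ann. Inst. Fourier \textbf{34} (1984), no. 3, 39--64.

\bibitem[Mo]{Mo} A. Moriwaki, \emph{Geometric height inequality on varieties with ample cotangent bundles}, J. Algebraic Geom. \textbf{4} (1995); arXiv:alg-geom/9311003.

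\bibitem[No]{No} J. Noguchi, \emph{A higher dimensional analogue of Mordell's conjecture over function fields}, Math. Ann. \textbf{258} (1981), 207--212.

\bibitem[OA]{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem[Pe]{Pe} X. Peng, \emph{The truncated Vojta inequality over function fields}, preprint, 2026.

\bibitem[Vo]{Vo} P. Vojta, \emph{On algebraic points on curves}, Compositio Math. \textbf{78} (1991), 29--36.

\bibitem[XY]{XY} J. Xie and X. Yuan, \emph{Partial heights, entire curves, and the geometric Bombieri--Lang conjecture}, arXiv:2305.14789.

\bibitem[Ya]{Ya} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\end{thebibliography}

\end{document}
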